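\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{array}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Cor}[Teo]{Corollary}
\newtheorem{Que}[Teo]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Teo]{Definition}
\newtheorem{Obs}[Teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\VR}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gal}{\operatorname{Gal}}

\title{On the uniqueness of maximal immediate extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12J10; Secondary 12J20, 12J25, 13A18}
\keywords{Maximal immediate extension, spherical completion, Kaplansky field, defect, tame field, Hahn field}

\begin{document}

\begin{abstract}
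Kaplansky proved that a valued field satisfying his hypothesis A has only one maximal immediate extension. We prove a converse in rank one: if hypothesis A fails and the completion is not already maximal, then there are infinitely many. This holds in equal and in mixed characteristic, for every perfect residue field and for every value group other than $\R$. We obtain the same criterion for uniqueness for tame fields of positive characteristic and arbitrary rank. In particular, uniqueness can fail over fields that have no defect extensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a valued field with value group $vK$ and residue field $Kv$. An extension of $K$ is \textbf{immediate} if it enlarges neither $vK$ nor $Kv$. A valued field is \textbf{maximal} if it has no proper immediate extension. Krull \cite{Kr} showed that every valued field has a maximal immediate extension, and raised the problem of its uniqueness.

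\begin{Que}\label{quemain}
For which $K$ is the maximal immediate extension unique up to isomorphism over $K$?
\end{Que}

We call $K$ a \textbf{Kaplansky field} if $Kv$ has characteristic zero, or if it has characteristic $p>0$ and \emph{hypothesis A} holds: $vK$ is $p$-divisible and every nonzero additive polynomial over $Kv$ is surjective on $Kv$. The last condition means that $Kv$ has no finite extension of degree divisible by $p$ (see \cite{Wh,KPR}). Kaplansky \cite{Kap} proved uniqueness for these fields. Uniqueness also holds, for a trivial reason, when the completion $\widehat K$ is maximal.

\begin{Que}\label{queconv}
Are these the only two reasons for uniqueness?
\end{Que}

Behind these questions lies the defect. For a tame element $\theta$ over a Henselian field, the approximations of $\theta$ by elements of smaller degree determine the set $S_\theta$ of distances to its conjugates. Novacoski \cite{Nov} showed that this breaks down for defect extensions. His examples are computed inside a Hahn field, with the help of Kaplansky's theory. Question \ref{quemain} is the global form of the problem of how much approximation data determine. If uniqueness holds, then all immediate extensions of $K$ fit in a single one, where such computations can be made.

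Kaplansky gave examples of non-uniqueness. Kuhlmann, Pank and Roquette \cite{KPR} explained hypothesis A through conjugacy of complements of the ramification group. For Henselian fields with wild ramification and suitable residue field, they found non-isomorphic maximal purely wild extensions after a finite tame base change. Blaszczok and Kuhlmann \cite{BK} described fields with one algebraic maximal immediate extension and another of infinite transcendence degree. Kartas \cite{Kar} found uncountably many maximal immediate extensions of $\Q_p(p^{1/p^\infty})$ and of $\Q_p(\zeta_{p^\infty})$; see also \cite{KuS}. These results rest on algebraic extensions of $K$ that are not tame. To our knowledge, Question \ref{queconv} has not been answered before, even for tame fields.

We answer it in rank one, outside one narrow class. Call a field $K$ of rank one \textbf{exceptional} if all of the following hold: $vK\simeq\R$, the field $Kv$ is imperfect, and the largest perfect subfield of $Kv$ has cardinality $(\#Kv)^{\aleph_0}$. Thus $K$ is not exceptional if $Kv$ is perfect, if $\#Kv<2^{\aleph_0}$, or if $vK\not\simeq\R$.

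\begin{Teo}\label{main}
Let $K$ be a valued field of rank one, of any characteristic, which is not exceptional. The following are equivalent.
\begin{enumerate}
\item[(i)] The maximal immediate extension of $K$ is unique up to isomorphism over $K$.
\item[(ii)] There are only finitely many up to isomorphism over $K$.
\item[(iii)] Some immediate extension of $K$ contains a copy over $K$ of every other one.
\item[(iv)] $\widehat K$ is maximal or $K$ is a Kaplansky field.
\end{enumerate}
\end{Teo}

\begin{Teo}\label{maintame}
A tame field $K$ of characteristic $p>0$ and arbitrary rank has a unique maximal immediate extension if and only if $\widehat K$ is maximal or $K$ is a Kaplansky field.
\end{Teo}

A tame field has no defect extensions, and all its maximal immediate extensions are elementary extensions of it \cite{KuT}. So the non-uniqueness in Theorem \ref{maintame} is invisible both to algebraic extensions of $K$ and to first-order logic.

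\begin{Cor}\label{corQp}
An algebraic extension of $\Q_p$ has a unique maximal immediate extension if and only if its ramification index is finite, or $p^\infty$ divides both its ramification index and its residue degree.
\end{Cor}

\begin{Cor}\label{corHahn}
Let $G$ be a dense subgroup of $\R$ and $k$ a field such that $K=k(t^G)$ is not exceptional. Every immediate extension of $K$ embeds over $K$ in the Hahn field $k((t^G))$ if and only if $K$ is a Kaplansky field.
\end{Cor}

The main idea is the following. A pseudo-limit is determined only up to a disc, and moving it inside that disc may repair finitely many failed conditions. We impose infinitely many conditions, at scales that approach the radius of the disc from below, so that no single move repairs them all. The field $K$ need not have a pseudo-convergent sequence suitable for this. We therefore find a large independent family of them over a countably generated extension $L_0$, and use one member of the family against each embedding of $L_0$. Diagonalizing against embeddings in this way is a familiar device in the theory of abelian groups.

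The cases of the proof are listed below. They do not cover exceptional fields, nor fields of higher rank beyond Theorem \ref{maintame}; we leave those open.
\begin{center}
\small
\renewcommand{\arraystretch}{1.18}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{4.3cm}>{\raggedright\arraybackslash}p{5.3cm}>{\raggedright\arraybackslash}p{2.3cm}@{}}
\hline
Setting & Obstruction & Location\\
\hline
$vK\ne p\,vK$ or $Kv$ imperfect & Perturbed $p$-th roots & Section \ref{secimp}\\
$vK=p\,vK$ and $Kv$ perfect & Residues outside the image of an additive polynomial & Section \ref{secperfproof}\\
Tame, arbitrary rank & The same, over one pseudo-limit & Section \ref{sectame}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{Notation and terminology}
Except in Section \ref{sectame}, valuations have rank one and are written as real absolute values. We put $\Gamma=|K^*|$ and $k=Kv$, and assume that $k$ has characteristic $p>0$. For each $x\in k$ we fix a lift $\tilde x\in\VR_K$. We let $\N=\{0,1,\ldots\}$. Embeddings are embeddings of valued fields over $K$.

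To treat both characteristics together we use the estimate
\begin{equation}\label{frob}
|(x\pm y)^p-(x^p\pm y^p)|\le |p|\max\{|x|,|y|\}^p,
\end{equation}
and its analogues for longer sums and for $p^i$-th powers. If $K$ has characteristic $p$, then $|p|=0$.

For a Henselian field $F$, let $F^r$ be its absolute ramification field, the union of its finite tame extensions. The group $\gal(F^{\rm sep}/F^r)$ acts trivially on the residue field of $F^{\rm sep}$. We use the following standard facts, valid in any rank (see \cite{EP,KPR,KuT}).
\begin{enumerate}
\item[\textbf{(V1)}] The defect of a finite extension of $F$ is a power of $p$. A finite defectless extension has a basis $\omega_1=1,\omega_2,\ldots,\omega_n$ with $|\sum x_i\omega_i|=\max|x_i\omega_i|$ for $x_i\in F$. This equality persists for $x_i$ in an immediate extension of $F$.
\item[\textbf{(V2)}] If $F'/F$ is immediate and $F'$ is Henselian, then $F'^r=F'F^r$.
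\item[\textbf{(V3)}] If $F$ has $p$-divisible value group and perfect residue field, then an algebraic extension of $F$ linearly disjoint from $F^r$ is immediate.
\end{enumerate}

\subsection{Nests}
It is convenient to phrase pseudo-convergence in terms of discs.

\begin{Def}
A \textbf{nest} in $L$ is a sequence $A=(A_j)_{j\in\N}$ in $L$, together with real \textbf{radii} $r_0>r_1>\cdots$ converging to some $\rho>0$, such that $|A_{j+1}-A_j|\le r_j$. An element $z$ of an extension of $L$ is a \textbf{limit} of $A$ if $|z-A_j|\le r_j$ for all $j$ (equivalently, for all large $j$).
\end{Def}

Two limits differ by at most $\rho$, and an element within $\rho$ of a limit is a limit. Suppose that $A$ has no limit in $L$, and that $z$ is a limit in an extension. Then
\begin{equation}\label{distnest}
\dist(z,L)=\rho\quad\mbox{and}\quad |z-a|>\rho\ \mbox{ for every }a\in L.
\end{equation}
If $L$ is complete, it follows from \textbf{(V1)} that $A$ has no limit in a finite defectless extension of $L$, and hence none in $L^r$.

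By \cite[Theorem 4]{Kap}, a complete field $L$ is maximal if and only if every nest in $L$ has a limit in $L$. In particular, a complete non-maximal field has dense value group. By \cite[Theorem 3]{Kap}, a nest in a complete field $L$ that has a limit in $\overline L$ has one in a finite immediate extension of $L$.

The next two lemmas are known; see \cite[Chapter 4]{vR} and \cite{Kr,Gra}.

\begin{Lema}\label{finite}
If $K$ is complete and not maximal, then so is every finite extension $L$ of $K$.
\end{Lema}
\begin{proof}
Completeness is clear. Take a nonzero $K$-linear map $\lambda:L\to K$. It is bounded, and it maps the open disc of radius $r$ onto the open disc of radius $r\|\lambda\|$. Given a nest $A$ in $K$, we can therefore choose $x_j\in L$, $j\geq1$, with $\lambda(x_j)=A_j$ and $|x_{j+1}-x_j|<r_{j-1}/\|\lambda\|$. If $L$ were maximal, the nest $(x_j)$ would have a limit $x\in L$. Then $|\lambda(x)-A_j|\le r_{j-1}$ for all $j\ge1$, so $\lambda(x)$ would be a limit of $A$.
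\end{proof}

\begin{Lema}\label{card}
An immediate extension $M$ of $K$ has at most $(\#k)^{\aleph_0}$ elements.
\end{Lema}
\begin{proof}
Well-order $M$. For $x\in M$ and $\gamma\in\Gamma$, let $m(x,\gamma)$ be the first element of the closed disc of radius $\gamma$ around $x$. Define the digit of $x$ at $\gamma$ as the class of $x-m(x,\gamma)$ in $\{|y|\le\gamma\}/\{|y|<\gamma\}\simeq k$. Distinct $x,x'$ have distinct digits at $|x-x'|$. If the digit at $\gamma$ is nonzero, then $m(x,\gamma')$ comes strictly after $m(x,\gamma)$ for all $\gamma'<\gamma$. So the support of the digits contains no infinite increasing sequence, and is therefore countable. The bound follows.
\end{proof}

Now let $L_0$ be an immediate extension of $K$. Let $A_\beta=(A_{\beta,j})_j$, $\beta\in B$, be nests in $L_0$ with common radii $R_j\to\varrho$. Write $A_j=(A_{\beta,j})_\beta$ and $Y=(Y_\beta)_\beta$. With $\partial_\alpha$ denoting Hasse derivatives, the Gauss norms
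\[
\|f\|_j=\max_\alpha|\partial_\alpha f(A_j)|\,R_j^{|\alpha|},\qquad f\in L_0[Y],
\]
are multiplicative and non-increasing in $j$. We call $f$ \textbf{stable} if $\|f-f(A_j)\|_j<|f(A_j)|$ for some $j$, and hence for all larger $j$. We call the family \textbf{independent} if every nonzero $f$ is stable.

For an independent family, $|f|=\lim_j\|f\|_j$ makes $L_0(Y)$ an immediate extension of $K$. In it, $Y_\beta$ is a limit of $A_\beta$, and
\begin{equation}\label{deriv}
|\partial f/\partial Y_\beta|\le |f|/\varrho\qquad\mbox{for all }f\in L_0(Y).
\end{equation}
If $y=(y_\beta)$ is any family of limits in an extension of $L_0$, then $|f(y)-f(A_j)|\le\|f-f(A_j)\|_j$. So $Y\mapsto y$ is an isomorphism of valued fields $L_0(Y)\to L_0(y)$.

The following is a version in several variables of Kaplansky's reduction to additive polynomials \cite[Lemmas 7--10]{Kap}.

\begin{Lema}\label{additive}
Suppose that the family is not independent. Then there are $s>0$ and a nonzero polynomial $G=\sum c_{\beta,i}Y_\beta^{p^i}\in K[Y]$, with $|c_{\beta,i}|\varrho^{p^i}=s$ whenever $c_{\beta,i}\ne0$, that have the following property. For every large $l$ there is $z\in L_0$ with
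\[
\limsup_{j\to\infty}|G(A_j-A_l)-z|\le s.
\]
\end{Lema}
\begin{proof}
Take a nonzero unstable $f$ of least total degree; it is not constant. For $\alpha\neq0$, the polynomial $\partial_\alpha f$ is zero or stable, so $|\partial_\alpha f(A_j)|$ has a constant value $b_\alpha$ for large $j$. Put $s=\max_{\alpha\ne0}b_\alpha\varrho^{|\alpha|}>0$. Since $f$ is unstable, $\limsup|f(A_j)|\le s$.

Suppose that $b_\alpha\ne0$ and that $Y^\alpha$ is not of the form $Y_\beta^{p^i}$. By Lucas's theorem, $\alpha=\gamma+\delta$ with $\gamma,\delta\ne0$ and $\binom\alpha\gamma$ prime to $p$. As $\partial_\delta\partial_\gamma f=\binom\alpha\gamma\partial_\alpha f$, stability of $\partial_\gamma f$ gives $b_\alpha R_j^{|\delta|}<b_\gamma$ for large $j$. Hence $b_\alpha\varrho^{|\alpha|}<s$.

For each $\alpha\neq 0$ with $b_\alpha\varrho^{|\alpha|}=s$, stability and immediacy give $c_\alpha\in K$ and $\varepsilon<1$ with $|\partial_\alpha f(A_l)-c_\alpha|\le\varepsilon b_\alpha$ for all large $l$. Let $G=\sum c_\alpha Y^\alpha$. For large $l$, Taylor expansion at $A_l$ gives
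\[
|f(A_j)-f(A_l)-G(A_j-A_l)|<s\qquad(j\ge l).
\]
Take $z=-f(A_l)$.
\end{proof}

\subsection{The Kaplansky case}
A maximal field is complete, so every maximal immediate extension of $K$ contains $\widehat K$, and embeddings over $K$ between complete fields fix $\widehat K$. Together with \cite[Theorem 5]{Kap}, this gives (iv)$\Rightarrow$(i) in Theorem \ref{main}. Since every immediate extension lies in a maximal one, (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii) are clear. Both (ii)$\Rightarrow$(iv) and (iii)$\Rightarrow$(iv) follow from the next statement, applied to $\widehat K$.

\begin{Teo}\label{work}
Assume that $K$ is complete, not maximal, not exceptional and not a Kaplansky field. Let $M_1,\ldots,M_g$ be maximal immediate extensions of $K$. Then some immediate extension of $K$ embeds in none of them.
\end{Teo}

These hypotheses are in force until the end of Section \ref{secperfproof}.

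\section{Nests over a non-maximal field}

\subsection{A dichotomy}
The following notion isolates the phenomenon behind dependent defect in the sense of \cite{KuA}.

\begin{Def}
Let $A$ be a nest in $L$ with $A_0=0$ and $|p|r_0^p<\rho^p$. By \eqref{frob}, $A^p=(A_j^p)_j$ is a nest with radii $r_j^p$. We call $A$ \textbf{dependent} if $A^p$ has a limit in $L$ and $A$ does not.
\end{Def}

For any nest with $A_0=0$ and $|p|r_0^p<\rho^p$, the estimate \eqref{frob} also gives
\begin{equation}\label{rootlimit}
\eta\mbox{ is a limit of }A\iff\eta^p\mbox{ is a limit of }A^p.
\end{equation}

\begin{Prop}\label{dich}
At least one of the following holds.
\begin{enumerate}
\item[\textbf{(a)}] Some finite immediate extension of $K$ has a dependent nest.
\item[\textbf{(b)}] There are a countably generated immediate extension $L_0/K$ and $K$-subspaces $E_0\subseteq E_1\subseteq\cdots$, whose union $E$ is a dense subring of $L_0$, with the following property. For all $h,N\in\N$ and $\varepsilon\in(0,1)$ there is a nonzero $u\in E$ with
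\begin{equation}\label{far}
\dist(u^{p^i},E_h)\ge\varepsilon|u|^{p^i}\qquad(0\le i\le N).
\end{equation}
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose first that some finite immediate extension $L$ has a nest $A$ with no limit in $\overline L$. Factoring over $\overline L$ shows that every nonzero polynomial is stable. So we have an immediate extension $L_0=L(y)$ with $y$ a limit of $A$, and $|f(y)|\ge\rho^{\deg f}$ for monic $f\in L[X]$. Let $E_h$ consist of the polynomials in $y$ over $L$ of degree at most $h$. For nonzero $f\in L[y]$ there is $c\in K$ with $|1-f/c|<1$, so the geometric series shows that $L[y]$ is dense in $L_0$. For large $l$, the element $u=(y-A_l)^{h+1}$ satisfies \eqref{far}.

Now suppose that there is no such $L$, and that \textbf{(a)} fails. By Lemma \ref{finite}, we can build finite immediate extensions $K=E_0\subset E_1\subset\cdots$ such that $E_{h+1}$ contains a limit $\theta$ of a nest $A$ in $E_h$ that has no limit in $E_h$. Let $L_0=\bigcup E_h$. Given $h,N,\varepsilon$, choose $l$ with $(\rho/r_l)^{p^N}>\max\{\varepsilon,|p|\}$, and put $u=\theta-A_l$. For $i\le N$, the sequence $((A_j-A_l)^{p^i})_{j\ge l}$ is a nest with radii $r_j^{p^i}$ and limit $u^{p^i}$. Since no nest in $E_h$ is dependent, induction on $i$ shows that none of these has a limit in $E_h$. By \eqref{distnest},
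\[
\dist(u^{p^i},E_h)=\rho^{p^i}\ge\varepsilon r_l^{p^i}\ge\varepsilon|u|^{p^i}.\qedhere
\]
\end{proof}

\subsection{An independent family}
Put $B=k^\N$. In case \textbf{(b)}, Lemma \ref{card} shows that there are at most $\#B$ embeddings of $L_0$ in the fields $M_1,\ldots,M_g$. If there are none, Theorem \ref{work} is proved. Otherwise we list all of them, with repetitions if necessary, as
\begin{equation}\label{list}
\varphi_\beta:L_0\longrightarrow M_\beta\in\{M_1,\ldots,M_g\},\qquad\beta\in B.
\end{equation}

\begin{Prop}\label{family}
Assume \textbf{(b)} and fix $\rho>0$. There are real numbers $r_0>r_1>\cdots\to\rho$ with $|p|r_0<\rho$ and, for $\beta\in B$ and $n\in\N$, elements $W_{\beta,n}\in L_0$ and nests $A^{(n)}_\beta$ in $L_0$, starting at $0$ and with radii $r_j^{1/p^n}$, such that:
\begin{enumerate}
\item[(i)] for each $n$, the family $(A^{(n)}_\beta)_{\beta\in B}$ is independent;
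\item[(ii)] if $y$ is a limit of $A_\beta^{(n+1)}$ and $|e|\le\rho^{1/p^n}$, then $W_{\beta,n}+y^p+e$ is a limit of $A_\beta^{(n)}$.
\end{enumerate}
\end{Prop}
\begin{proof}
\emph{The coefficients.} Enumerate the monomials in $X_0,X_1,\ldots$ as $\nu_0,\nu_1,\ldots$. List the pairs $(N,\nu_a)$ with $a\le N$, in order of increasing $N$, as $(N_j,\mu_j)$, $j\in\N$. Then $N_j\le j$ and $N_j\to\infty$. Evaluations at distinct points of $B$ are distinct characters of the monoid of monomials, so they are linearly independent. Moreover, applying Frobenius to the entries of a matrix preserves its rank. Hence, for every nonzero finitely supported family $(x_\beta)$ in $k$ and every integer $d$,
\begin{equation}\label{dedekind}
\sum_\beta x_\beta\,\mu_j(\beta)^{p^{N_j+d}}\ne0\qquad\mbox{for infinitely many }j.
\end{equation}

\emph{The nests.} Fix real numbers $t_0>t_1>\cdots\to\rho$ with $|p|t_0<\rho$, and put $\varepsilon_j=(t_{2j+2}/t_{2j+1})^{1/p^j}$. Recursively choose $h(j)\ge j$ and a nonzero $u_j\in E$ such that, for all $i\le2j$,
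\begin{equation}\label{choice}
u_a^{p^i}\in E_{h(j)}\quad(a<j),\qquad\dist(u_j^{p^i},E_{h(j)})\ge\varepsilon_j|u_j|^{p^i}.
\end{equation}
As $\Gamma$ is dense, we can scale $u_j$ by an element of $K^*$ so that
\[
r_j:=|u_j|^{p^{N_j}}\in(t_{2j+1},t_{2j}).
\]
Define
\[
w_{\beta,j}=\widetilde{\mu_j(\beta)}\,u_j,\qquad
A^{(n)}_{\beta,j}=\sum_{a<j,\ N_a\ge n}w_{\beta,a}^{p^{N_a-n}},\qquad
W_{\beta,n}=\sum_{N_a=n}w_{\beta,a}.
\]
These are nests with the stated radii. For large $j$, \eqref{frob} gives
\[
|A^{(n)}_{\beta,j}-W_{\beta,n}-(A^{(n+1)}_{\beta,j})^p|\le|p|r_0^{1/p^n}<\rho^{1/p^n}.
\]
A second application of \eqref{frob} gives (ii).

\emph{Independence.} Fix $n$ and put $R_j=r_j^{1/p^n}$ and $\varrho=\rho^{1/p^n}$. Suppose that (i) fails, and take $G$ and $s$ from Lemma \ref{additive}. Let $p^m$ be the degree of $G$. Choose a large $l$ with $N_l\ge n$ and $|p|(R_l/\varrho)^{p^m}<1$, and take the corresponding $z$. By density we may assume that $z\in E$. For $j\ge l$ put
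\[
d_j=\bigl(w_{\beta,j}^{p^{N_j-n}}\bigr)_\beta,\qquad S_j=\sum_{l\le a<j}G(d_a),\qquad s_j=s\,(R_j/\varrho)^{p^m}.
\]
By \eqref{frob}, $S_j$ differs from $G(A^{(n)}_j-A^{(n)}_l)$ by less than $s$. So $\limsup|S_j-z|\le s$. Since $|G(d_a)|\le s_a$, it follows that $|S_j-z|\le s_j$ for all $j\ge l$. By \eqref{choice}, $S_j-z\in E_{h(j)}$ for large $j$.

Put $i=N_j-n+m$, so that $i\le2j$ for large $j$. Separating the terms of top degree, we have
\[
G(d_j)=C_ju_j^{p^i}+T_j,\qquad C_j=\sum_\beta c_{\beta,m}\widetilde{\mu_j(\beta)}^{\,p^i}\in K,\qquad|T_j|\le s_j\varrho/R_j.
\]
By \eqref{dedekind}, there are arbitrarily large $j$ with $|C_j|=s/\varrho^{p^m}$, that is, with $|C_ju_j^{p^i}|=s_j$. For such $j\geq n$,
\[
|C_ju_j^{p^i}+(S_j-z)|=|(S_{j+1}-z)-T_j|\le s_jR_{j+1}/R_j<\varepsilon_js_j.
\]
This contradicts \eqref{choice}.
\end{proof}

\section{The imperfect case}\label{secimp}

In this section we prove Theorem \ref{work} when $\Gamma$ is not $p$-divisible or $k$ is imperfect.

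Call $b\in K^*$ \textbf{rigid} if $|b|\notin\Gamma^p$, or if $b/c^p$ is a unit with residue outside $k^p$ for some $c\in K^*$. Rigid elements exist by our assumption. Multiplying by $p$-th powers shows that their absolute values are dense in $\R_{>0}$. If $b$ is rigid and $x$ lies in an immediate extension of $K$, then
\begin{equation}\label{rigid}
|b\pm x^p|=\max\{|b|,|x|^p\}.
\end{equation}

\subsection{Case (a)}
The argument here is the classical perturbation of a $p$-th root (compare \cite{Kap,BK}). Let $A$ be a dependent nest in a finite immediate extension $L$, and let $a\in L$ be a limit of $A^p$. Choose infinitely many rigid elements $b$ with distinct absolute values in $(|p|r_0^p,\rho^p)$.

For each of them, let $\eta_b$ be a $p$-th root of $a+b$. By \eqref{rootlimit}, $\eta_b$ is a limit of $A$. So $L(\eta_b)/L$ is not defectless. Its degree is at most $p$, so by \textbf{(V1)} it is immediate.

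Let $\varphi$ be an embedding of $L$ in some $M_i$. Suppose that $\varphi(a)+b$ and $\varphi(a)+b'$ have $p$-th roots $\eta,\eta'\in M_i$, where $|b'|<|b|$. Then \eqref{frob} gives $|(\eta-\eta')^p-b|<|b|$, contrary to \eqref{rigid}. So $\varphi$ extends to at most one of the fields $L(\eta_b)$. There are only finitely many $\varphi$, so some $L(\eta_b)$ embeds in no $M_i$.

\subsection{Case (b)}
Choose $\rho\notin\Gamma$ if $\Gamma\ne\R_{>0}$, and $\rho=1$ otherwise. Apply Proposition \ref{family}. Choose rigid elements $b_n$ such that the numbers $|b_n|^{p^n}$ lie in $(|p|r_0,\rho)$ and converge to $\rho$. For $x=(x_n)\in k^\N$ put $e_n(x)=\tilde x_n^{\,p}b_n$.

\begin{Lema}\label{nosol}
For every $\beta\in B$ there is $x\in k^\N$ such that the system
\begin{equation}\label{tower}
y_n=\varphi_\beta(W_{\beta,n})+y_{n+1}^p+e_n(x),\qquad n\in\N,
\end{equation}
has no solution in $M_\beta$ in which each $y_n$ is a limit of $\varphi_\beta(A_\beta^{(n)})$.
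\end{Lema}
\begin{proof}
Suppose that every $x$ has such a solution $(y_n(x))_n$. For $x,x'\in k^\N$ put $\delta_n=y_n(x)-y_n(x')$ and $f_n=e_n(x)-e_n(x')$. Then $|\delta_n|^{p^n}\le\rho$, and by \eqref{frob},
\begin{equation}\label{delta}
|\delta_n-\delta_{n+1}^p-f_n|^{p^n}\le|p|r_0.
\end{equation}
If $x_n=x_n'$, then $f_n=0$. Otherwise $f_n$ is rigid and $|f_n|=|b_n|$. By \eqref{rigid} and \eqref{delta},
\[
|\delta_n|^{p^n}=\max\{|\delta_{n+1}|^{p^{n+1}},|f_n|^{p^n}\}
\]
whenever the right side exceeds $|p|r_0$. Descending induction gives $|\delta_0|\ge|b_n|^{p^n}$ for every $n$ with $x_n\ne x_n'$. Therefore
\begin{equation}\label{sep}
|y_0(x)-y_0(x')|=\rho\quad\mbox{if $x$ and $x'$ differ at infinitely many places.}
\end{equation}

In particular $\rho\in\Gamma$. So $\Gamma=\R_{>0}$ and $\rho=1$, and $k$ must be imperfect. By \eqref{delta}, the residues satisfy $\bar\delta_n=\bar\delta_{n+1}^{\,p}$. Hence the residue of $y_0(x)-y_0(0)$ lies in $\bigcap_nk^{p^n}$, the largest perfect subfield of $k$. There are $(\#k)^{\aleph_0}$ sequences $x$ that pairwise differ at infinitely many places, as one sees by repeating each coordinate infinitely often. By \eqref{sep} they give distinct residues. Thus $K$ is exceptional, a contradiction.
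\end{proof}

Choose such an $x=x(\beta)$ for each $\beta$. For $n\in\N$, let $F_n=L_0(Y_{\beta,n}\mid\beta\in B)$ be the immediate extension defined by the independent family $(A_\beta^{(n)})_\beta$. By Proposition \ref{family}(ii), the rule
\[
Y_{\beta,n}\longmapsto W_{\beta,n}+Y_{\beta,n+1}^p+e_n(x(\beta))
\]
sends limits to limits, so it embeds $F_n$ in $F_{n+1}$ over $L_0$. The union $F$ is an immediate extension of $K$. An embedding of $F$ in some $M_i$ would restrict to one of the maps $\varphi_\beta$ in \eqref{list}. The images of the $Y_{\beta,n}$ would then solve \eqref{tower} for $x(\beta)$, which is impossible. This completes the imperfect case.

\section{The perfect case}

Assume now that $\Gamma$ is $p$-divisible and $k$ is perfect. Since $K$ is not a Kaplansky field, some nonzero additive polynomial $\bar P\in k[X]$ is not surjective on $k$. As Frobenius is bijective on $k$, we may take $\bar P$ monic and separable. Let $q>1$ be its degree. Lift its nonzero coefficients to obtain a monic polynomial $P\in\VR_K[X]$ involving only monomials $X^{p^i}$. Fix $e_*\in\VR_K$ with residue outside $\bar P(k)$.

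\subsection{A family of defect extensions}
Let $V\subset\bar k$ be the group of roots of $\bar P$. For each $\F_p$-linear map $\ell:V\to\F_p$ there is a unique additive polynomial $\bar Q_\ell$ over $\bar k$, of degree less than $q$, that agrees with $\ell$ on $V$. For $\ell\neq0$ it has degree $q/p$, and comparing roots gives
\[
\bar Q_\ell^{\,p}-\bar Q_\ell=\bar\zeta_\ell\bar P\qquad\mbox{with }\bar\zeta_\ell\in\bar k^*.
\]
Lift the nonzero coefficients of $\bar Q_\ell$ to $K^r$, obtaining $Q_\ell$. Lift $\bar\zeta_\ell$ to a $p$-th power $\zeta_\ell$ in $K^r$. Fix a real number $R>1$ such that $|p|R<1$, and such that $|c|R<1$ for every coefficient $c$ of the finitely many polynomials $Q_\ell^p-Q_\ell-\zeta_\ell P$.

If $|P(\theta)|\le R$, then $|\theta|\le R^{1/q}$. So $P(\theta+X)-P(\theta)$ has integral coefficients and reduces to $\bar P$. We draw two consequences.

First, the roots of $P(X)-P(\theta)$ are the elements $\theta+w$, where the $w$ are integral and their residues run exactly once through $V$.

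Second, suppose that $\theta$ and $\theta'$ lie in an immediate extension $M$ of $K$, that $|P(\theta)|\le R$, and that $P(\theta')-P(\theta)$ is integral. Then $\theta'-\theta$ is integral, and the residue of $P(\theta')-P(\theta)$ lies in $\bar P(k)$. Hence, for each $\alpha\in M$ with $|\alpha|\le R$, we can choose $e(\alpha)\in\{0,e_*\}$ such that
\begin{equation}\label{noroot}
|P(\theta)-\alpha-e(\alpha)|\ge1\qquad\mbox{for all }\theta\in M.
\end{equation}

\begin{Def}
Let $F$ be a Henselian immediate extension of $K$. A family $(a_i)$ in $F$ with $|a_i|\le R$ is \textbf{wild} if, for every nonempty finite sum $a=\sum\zeta_{\ell_i}a_i$ over distinct indices with all $\ell_i\ne0$, there is no $x\in F^r$ with $|x^p-x-a|\le1$.
\end{Def}

\begin{Lema}\label{wild}
Let $(a_i)$ be wild, let $e_i\in\VR_K$ be arbitrary, and let $\theta_i$ be a root of $P(X)-a_i-e_i$. Then the field generated by all the $\theta_i$ over $F$ is an immediate extension of $F$.
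\end{Lema}
\begin{proof}
We may assume that the family is finite, with $n$ members. Let $J=\gal(F^{\rm sep}/F^r)$. For $\sigma\in J$, let $\chi_i(\sigma)\in V$ be the residue of $\sigma\theta_i-\theta_i$. Since $J$ acts trivially on residues, $\chi_i$ is a homomorphism. If $(\chi_i):J\to V^n$ is onto, then $F^r(\theta_1,\ldots,\theta_n)$ has degree $q^n$ over $F^r$. In that case $F(\theta_1,\ldots,\theta_n)$ is linearly disjoint from $F^r$, and \textbf{(V3)} applies.

Otherwise $\sum\ell_i\circ\chi_i=0$ for some nonempty set of indices and nonzero linear maps $\ell_i$. Put $x_0=\sum Q_{\ell_i}(\theta_i)$ and $a'=\sum\zeta_{\ell_i}(a_i+e_i)$. The choice of $R$ and \eqref{frob} give
\[
|x_0^p-x_0-a'|<1,\qquad|\sigma x_0-x_0|<1\quad(\sigma\in J).
\]
The polynomial $(x_0+X)^p-(x_0+X)-a'$ reduces to $X^p-X$. So $X^p-X-a'$ is separable and has exactly one root $x$ with $|x-x_0|<1$. By uniqueness, $J$ fixes $x$, so $x\in F^r$. This contradicts wildness.
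\end{proof}

\begin{Obs}
Suppose that the family consisting of one element $a$ is wild. Roots $\theta$ and $\theta'$ of $P(X)-a$ and $P(X)-a-e_*$ generate defect extensions of $F$ of degree $q$. In the additive notation of \cite{Nov}, they satisfy $S_\theta=S_{\theta'}=\{0\}$ and $D_1(\theta,F)=D_1(\theta',F)$. Nevertheless, no immediate extension of $F$ contains both.
\end{Obs}

We also need a supply of coefficients. We say that a family $(c_i)$ in $K^*$ is \textbf{separated} if
\[
\Bigl|\sum\zeta_{\ell_i}c_i\Bigr|=\max|c_i|
\]
for all nonempty finite sums over distinct indices with $\ell_i\ne0$. Elements with distinct absolute values form a separated family.

If $k$ is infinite, there is a separated family of units $(\omega_\tau)_{\tau\in k}$. Indeed, well-order $k$ in order type $\#k$ and choose the residues recursively. There are only finitely many $\bar\zeta_\ell$, so at each step fewer than $\#k$ residues are excluded.

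Consequently, there is always a separated family $(c_{\tau,n})_{\tau\in k,\,n\in\N}$ with
\begin{equation}\label{coeff}
1<|c_{\tau,n}|<R,\qquad\lim_{n\to\infty}|c_{\tau,n}|=1\quad\mbox{for each }\tau.
\end{equation}
For finite $k$, take distinct absolute values. For infinite $k$, take $c_{\tau,n}=c_n\omega_\tau$ with $|c_n|$ strictly decreasing to $1$.

\subsection{End of the proof of Theorem \ref{work}}\label{secperfproof}

\subsubsection*{Case (a)}
Let $A$ be a dependent nest in a finite immediate extension $L$, and let $a\in L$ be a limit of $A^p$. Let $\varphi_1,\ldots,\varphi_n$ be all the embeddings of $L$ in $M_1,\ldots,M_g$. Choose $c_i\in K$ such that the numbers $s_i=(|c_i|\rho)^p$ satisfy $1<s_1<\cdots<s_n<R$, and set $s_{n+1}=R$. For $j$ large enough, the elements $a_i=c_i^p(a-A_j^p)$ satisfy
\[
|a_i|<\min\{s_{i+1},s_i^p\}\qquad(1\le i\le n).
\]

We claim that $(a_i)$ is wild over $L$. Suppose that $x\in L^r$ satisfies $|x^p-x-\sum\zeta_{\ell_i}a_i|\le1$, and let $m$ be the largest index in the sum. Then $|x|<s_m$, and so $|x^p-\zeta_{\ell_m}a_m|<s_m$. Write $\zeta_{\ell_m}=\xi^p$ with $\xi\in K^r$, and put $\eta=A_j+x/(\xi c_m)$. By \eqref{frob}, $|\eta^p-a|<\rho^p$. By \eqref{rootlimit}, $\eta\in L^r$ is a limit of $A$. This is impossible, and the claim follows.

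Put $e_i=e(\varphi_i(a_i))$, computed in the target of $\varphi_i$. Adjoin to $L$ a root of $P(X)-a_i-e_i$ for each $i$. The resulting field is immediate over $K$ by Lemma \ref{wild}. By \eqref{noroot}, no $\varphi_i$ extends to it.

\subsubsection*{Case (b)}
Apply Proposition \ref{family} with $\rho=1$, and write $A_\beta=A_\beta^{(0)}$. Let $F$ be the completion of the immediate extension $L_0(Y)$ defined by this independent family. Take $(c_{\tau,n})$ as in \eqref{coeff}. For each $(\tau,n)$, choose $j=j(\tau,n)$ with $|c_{\tau,n}|r_j<\min\{R,|c_{\tau,n}|^p\}$, and set
\[
a_{\beta,\tau,n}=c_{\tau,n}(Y_\beta-A_{\beta,j}).
\]

We claim that this family is wild. Let $a$ be a finite sum as in the definition, and suppose that $x\in F^r$ satisfies $|x^p-x-a|\le1$. Let $s>1$ be the largest of the numbers $|c_{\tau,n}|$ that occur, and let it occur with the index $\beta$. Since $|a|<\min\{R,s^p\}$, we have $|x|<s$ and $|x|^p\le R$.

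By \eqref{deriv}, $D=\partial/\partial Y_\beta$ extends to $F$ with $|Df|\le|f|$. By \textbf{(V1)} and \textbf{(V2)}, it extends $K^r$-linearly to $F^r$ with the same bound. Since $(c_{\tau,n})$ is separated, $|Da|=s$. Hence
\[
s=|Da|\le\max\{1,|p||x|^p,|x|\}<s.
\]
This contradiction proves the claim.

For each $\beta$, choose a limit $z_\beta\in M_\beta$ of $\varphi_\beta(A_\beta)$; it exists because $M_\beta$ is maximal. With $j=j(\tau,n)$, put
\[
\alpha_{\beta,\tau,n}=c_{\tau,n}\bigl(z_\beta+\tilde\tau-\varphi_\beta(A_{\beta,j})\bigr)\in M_\beta,\qquad e_{\beta,\tau,n}=e(\alpha_{\beta,\tau,n}).
\]
Let $F'$ be obtained from $F$ by adjoining a root of $P(X)-a_{\beta,\tau,n}-e_{\beta,\tau,n}$ for every $(\beta,\tau,n)$. By Lemma \ref{wild}, $F'/K$ is immediate.

Suppose that $\varphi$ embeds $F'$ in some $M_i$. Its restriction to $L_0$ is one of the maps $\varphi_\beta$ in \eqref{list}. Then $\varphi(Y_\beta)$ and $z_\beta$ are limits of the same nest. Hence
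\[
\varphi(Y_\beta)=z_\beta+\tilde\tau+\delta\qquad\mbox{for some }\tau\in k\mbox{ and }|\delta|<1.
\]
By \eqref{coeff}, $|c_{\tau,n}\delta|<1$ for large $n$. For such $n$ we have $|\varphi(a_{\beta,\tau,n})-\alpha_{\beta,\tau,n}|<1$. The image of the root adjoined for $(\beta,\tau,n)$ now violates \eqref{noroot}.

This proves Theorem \ref{work}, and with it Theorem \ref{main}. \qed

\subsection{Tame fields of arbitrary rank}\label{sectame}
Here $|\cdot|$ takes values in an arbitrary ordered group $\Gamma$.

\begin{proof}[Proof of Theorem \ref{maintame}]
The conditions are sufficient, as before. Suppose that both fail, and let $M$ be a maximal immediate extension of $K$. We construct an immediate extension that does not embed in $M$.

Since $K$ is tame, it is perfect and Henselian, and $K^r=\overline K$. Also $k$ has a field of representatives in $K$, which we identify with $k$. So we may take $P=\bar P$, $Q_\ell=\bar Q_\ell$ and $\zeta_\ell=\bar\zeta_\ell$. These polynomials are exactly additive, so \eqref{noroot} and Lemma \ref{wild} hold, with the same proofs, without any bound $R$.

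Take $z\in M$ outside $\widehat K$, and put
\[
I=\{\delta\in M\mid |\delta|<|z-a|\mbox{ for all }a\in K\}.
\]
Then $I\neq\{0\}$, and $z$ has no best approximation in $K$. By \textbf{(V1)},
\begin{equation}\label{tamefar}
|z-b|>|\delta|\qquad\mbox{for all }b\in\overline K\mbox{ and }\delta\in I.
\end{equation}
In particular, $z$ is transcendental over $K$.

There are a separated family $(c_i)$ with $1/c_i\in I$, and elements $\tau_i\in k$, such that
\begin{equation}\label{cover}
\mbox{for every }\delta\in I\mbox{ there is }i\mbox{ with }|c_i(\delta-\tau_i)|<1.
\end{equation}
To see this, suppose first that $|I|$ has no largest element. Take one $c_i$ for each absolute value occurring in $I\setminus\{0\}$, with $1/c_i$ of that absolute value, and let $\tau_i=0$. Otherwise, scale $z$ so that $I=\VR_M$. Since $\Gamma$ is $p$-divisible, $\Gamma_{>1}$ has no least element. To each $\tau\in k$ we attach elements $c_i$, with $\tau_i=\tau$, whose absolute values form a coinitial subset of $\Gamma_{>1}$. The whole family can be made separated. If $k$ is finite, use disjoint coinitial subsets; if $k$ is infinite, use the units $\omega_\tau$.

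Let $F$ be the henselization of $K(z)$. By \textbf{(V2)}, $F^r$ is the henselization of $\overline K(z)$. We claim that $(c_iz)$ is wild. If not, there are $C=\sum\zeta_{\ell_i}c_i$ and $x\in F^r$ with $|x^p-x-Cz|\le1$. By Hensel's lemma we may assume that $x^p-x=Cz$. Since the family is separated, $1/|C|\in|I|$.

If $|x-a|\le1$ for some $a\in\overline K$, then $|z-(a^p-a)/C|\le1/|C|$, contrary to \eqref{tamefar}. So $|x+1-a|=|x-a|$ for every $a\in\overline K$. Thus $x\mapsto x+1$ is an isometry of $\overline K(x)$. It generates the Galois group of the degree $p$ extension $\overline K(x)/\overline K(z)$, so the valuation of $\overline K(z)$ extends uniquely to $\overline K(x)$. This is incompatible with $x$ lying in the henselization, and the claim follows.

Adjoin to $F$ a root of $P(X)-c_iz-e(c_i(z+\tau_i))$ for each $i$. The result is immediate over $K$ by Lemma \ref{wild}. An embedding of it in $M$ sends $z$ to $z+\delta$ with $\delta\in I$. Then \eqref{cover} contradicts \eqref{noroot}.
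\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{corQp}]
The residue field is algebraic over $\F_p$. So $K$ is not exceptional, and it is a Kaplansky field exactly when $p^\infty$ divides the ramification index and the residue degree. If the ramification index is finite, then $\widehat K$ is discretely valued, hence maximal.

Otherwise the value group is dense, and $\widehat K$ has a countable dense subset $\{x_j\}$. We can then choose a nest with radii greater than $1$ whose $j$-th disc misses $x_j$. It has no limit in $\widehat K$, because a limit would lie within distance $1$ of some $x_j$. So $\widehat K$ is not maximal, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corHahn}]
The field $k((t^G))$ is a maximal immediate extension of $K$. Each series in $\widehat K$ has only finitely many exponents below any given bound; in the terminology of \cite{Nov}, it has no finite limits. As $G$ is dense, $\widehat K\ne k((t^G))$, so $\widehat K$ is not maximal. Now apply Theorem \ref{main}.
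\end{proof}

\end{document}
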